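\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Eternal acceleration in nine dimensions and on a flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doubly warped vacuum spacetimes reduce to eternally accelerating cosmologies only in dimension $D\geq10$. We show that this threshold does not apply to more general compactifications. We prove the existence of a one-parameter family of eternally accelerating $4$-dimensional $\kappa=-1$ Friedmann models that arise from vacuum spacetimes with $D=9$ and compact internal space. The same models arise from type IIB supergravity on a flat six-torus, with quantized fluxes, constant weak coupling and separation of scales.
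\end{abstract}
\maketitle

\section{Introduction}

Compactification on a static internal space cannot produce accelerated expansion if the strong energy condition holds \cite{G,MN}. Time-dependent internal spaces allow a transient phase of acceleration \cite{TW}, and with negatively curved spatial slices the acceleration can persist at late times \cite{CHNOW,JMS}. Andersson and Heinzle \cite{AH} proved that it can even be \emph{eternal}: the scale factor in the Einstein frame can satisfy $\ddot a>0$ throughout its history. Among vacuum doubly warped products of a $4$-dimensional $\kappa=-1$ Friedmann model with a negative Einstein space, they found exactly one such model for each $D\geq10$, and none for $D<10$.

The threshold has a four-dimensional formulation. For a scalar field with potential $V\propto e^{-\gamma\varphi}$, $\gamma^2>2$, open universes approach a self-similar solution with $\ddot a=0$. This attractor is a node if $\gamma^2\leq 8/3$. Otherwise it is a spiral point, and $\ddot a$ changes sign infinitely often \cite{ATW}. The value $8/3$ corresponds to $D=10$. The potentials generated by fluxes on Ricci flat spaces are steeper, and the models of this kind with a self-similar open attractor in \cite{JMS,MT1} oscillate. Marconnet and Tsimpis \cite{MT2} gave the eternal solution at $\gamma^2=8/3$ in closed form and classified the attractors for two exponentials. Some of their flux models separate the Hubble scale from the Kaluza--Klein scale, whereas models supported by internal curvature do not \cite{ACV,MT2}. Twisted internal spaces, which go back to \cite{SS}, were applied to cosmic acceleration in \cite{BCGNR,NW}; the latter paper also discusses eternal acceleration in an eleven-dimensional model. We know of no earlier eternally accelerating reduction to four dimensions of a vacuum spacetime with $D<10$, or of ten- or eleven-dimensional supergravity on a Ricci flat space.

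In this paper we construct both. They are governed by the same potential,
\begin{equation}\label{pot}
V=e^{-\sqrt6\,\sigma}\big(V_1+V_2e^{-2\chi}\big),\qquad V_1,V_2>0,
\end{equation}
which satisfies $|\nabla V|^2/V^2>6$ everywhere and so lies well inside the spiral range. The second term decays only logarithmically relative to the first. This produces a slow increase of $\dot a$, which eventually dominates the oscillation. The main task is to show that, for suitable initial data, it does so from the start.

In Section~\ref{prelim} we introduce scale invariant variables. In Section~\ref{analysis} we find a trapping region in which the expansion accelerates, and we prove that an interval of solutions reaches it without ever decelerating; see Theorem~\ref{global}. In Section~\ref{compact} we lift these solutions to nine and ten dimensions, which gives the main result, Theorem~\ref{main}. The proofs use no numerical integration, and all decimals denote exact numbers.

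\section{Preliminaries}\label{prelim}

Let $g$ be a hyperbolic $3$-metric, $\Ric_g=-2g$. Consider $-dt^2+a^2g$ coupled to canonical scalar fields $\sigma,\chi$ with potential \eqref{pot}, in units $8\pi G=1$:
\begin{gather*}
3(\dot a^2-1)=a^2\big(\tfrac12\dot\sigma^2+\tfrac12\dot\chi^2+V\big),\qquad
3\ddot a=a\,(V-\dot\sigma^2-\dot\chi^2),\\
(a^3\dot\sigma)^{\displaystyle\cdot}=-a^3\partial_\sigma V,\qquad
(a^3\dot\chi)^{\displaystyle\cdot}=-a^3\partial_\chi V .
\end{gather*}
A prime denotes the derivative with respect to $s$, where $ds=2\,dt/a$. Set
\[
x=\dot a=(\ln a^2)',\quad U=a^2V,\quad m=\sqrt{8/3}\,\sigma',\quad r=2\chi',\quad
p=\frac{V_2e^{-2\chi}}{V_1+V_2e^{-2\chi}},
\]
and abbreviate $q=p(1-p)$ and $v=x-\frac32m-pr$. The equations become
\begin{equation}\label{sys}
x'=1+\tfrac12U-x^2,\quad U'=Uv,\quad m'=U-xm,\quad r'=pU-xr,\quad p'=-qr,
\end{equation}
with the constraint
\begin{equation}\label{con}
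C:=3(x^2-1)-U-\tfrac34m^2-\tfrac12r^2=0 .
\end{equation}
The system \eqref{sys} implies $C'=-2xC$. The acceleration $\eps:=x'=\frac12a\ddot a$ satisfies
\begin{equation}\label{eps}
6\eps=U-\tfrac32m^2-r^2,\qquad \eps'+2x\eps=\tfrac12Uv .
\end{equation}
Our aim is therefore to keep $v$ positive. With
\[
k=qr^2,\quad W=(1+p^2)U,\quad F=1+k-W,\quad f=qr\big[4pU-2xr-(1-2p)r^2\big],
\]
the variable $v$ obeys the equations of a forced, damped oscillator:
\begin{equation}\label{osc}
v'=F-xv,\qquad F'=f-Wv .
\end{equation}

\section{Analysis}\label{analysis}

\subsection{Equilibrium points and regular solutions}

For $0<p_0<1$, the point $x=1$, $U=m=r=0$, $p=p_0$ is an equilibrium of \eqref{sys} with eigenvalues $1,0,-1,-1,-2$. We call the branch $U>0$ of its unstable manifold the \emph{regular solution} with parameter $p_0$. Normalized by $e^{-s}U\to1$ as $s\to-\infty$, it depends continuously on $p_0$, uniformly on half-lines $s\leq s_1$. As $s\to-\infty$,
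\begin{equation}\label{start}
\begin{gathered}
x-1\sim\tfrac16U,\qquad m\sim\tfrac12U,\qquad r\sim\tfrac12p_0U,\\
1-v\sim-v'\sim\big(\tfrac7{12}+\tfrac12p_0^2\big)U,\qquad 1-F\sim(1+p_0^2)U .
\end{gathered}
\end{equation}
Integrating from $s=-\infty$ we find $C=0$, $m>0$, $r>0$, $0<p<1$ and $x>1$. The function $\zeta=x-m/2$ satisfies
\begin{equation}\label{zeta}
\zeta'+x\zeta=1,
\end{equation}
so $0<\zeta\leq1$. By \eqref{con}, $U\leq3(2x\zeta-\zeta^2-1)\leq 6x$. Hence $x$ is bounded, and so are all variables. Regular solutions thus exist for all $s$. They describe expanding models on $0<t<\infty$ with $a\sim t$ as $t\to0$.

\begin{lem}\label{apriori}
If $v>0$ for $s<s_1$, then for $s\leq s_1$ we have $\eps>0$, $m'>2\eps$, and $pm\leq r\leq\frac65pm$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eps}. The function $J=x\zeta-1$ satisfies $J'+xJ=\zeta\eps$, so $J>0$ and $m'=2\eps+2J>2\eps$. Next, $(r-pm)'+x(r-pm)=qrm>0$. Finally, $R=r/(pm)$ tends to $1$ in the past and obeys
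\begin{equation}\label{R}
R'=(1-R)\,U/m+qmR^2 .
\end{equation}
Since $\eps>0$ means $U>(\frac32+p^2R^2)m^2$, at $R=\frac65$ we get $R'<-\frac3{10}(1-\frac{12}5p)^2m\leq0$.
\end{proof}

As $x-v=\frac32m+pr$ and $1-v\geq m+pr$, the lemma yields
\begin{equation}\label{rb}
\frac{2p}{3+2p^2}\leq\frac{r}{x-v}\leq\frac{4p}{5+4p^2}\leq\frac49,\qquad
r\leq\frac{6p\,(1-v)}{5+6p^2}.
\end{equation}
We also have $(\frac32+p^2)(\frac32m^2+r^2)=(x-v)^2+\frac32(r-pm)^2$ and $0\leq r-pm\leq r/6$. The constraint therefore takes the form
\begin{equation}\label{con2}
3(x^2-1)=\frac{1-F+k}{1+p^2}+\eta\,\frac{(x-v)^2}{3+2p^2},\qquad 1\leq\eta\leq1.01 .
\end{equation}

\subsection{A trapping region}

In the spirit of the Sonin--P\'olya method \cite[\S7.31]{Sz}, we associate with \eqref{osc} the function
\[
E=F^2-xvF+Wv^2-2fv .
\]
Note that $E<0$ excludes $v=0$.

\begin{prop}[Trapping]\label{trap}
Suppose that a regular solution has $v>0$ for $s\leq s_1$, and that at $s_1$
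\begin{equation}\label{hyp}
E<0,\qquad p<\tfrac34,\qquad x^2>\tfrac87,\qquad \tfrac34U+4xm>\tfrac52 .
\end{equation}
Then $v>0$ for all $s$.
\end{prop}

\begin{proof}
Put $\beta=pU/r$, $\omega=r'/r=\beta-x$, $y=(1-2p)r$ and $z=(1-p)r$. Then
\[
f=k(4\beta-2x-y),\quad k'=(2\omega-y)k,\quad \beta'=\beta(v-z-\omega),\quad y'=\omega y+2k,
\]
and $W'=Wv-2\beta k$. Differentiating $E$ gives $(a^2E)'=-a^2vS$, where
\begin{align}
S&=2f'+xf+\eps F-W'v=kT+v(10\beta k-Wv)+\eps(F-4k),\label{S}\\
T&=8\omega^2+(4x-14y-8z)\omega+2x^2-5xy-8xz+2y^2-4k .\notag
\end{align}
Suppose that $E$ first vanishes at $s_2>s_1$. Then $v>0$ for $s<s_2$, so Lemma~\ref{apriori} applies, and the last three conditions in \eqref{hyp} persist by monotonicity. We show that $S(s_2)>0$. This makes $a^2E$ decreasing just before $s_2$, which is a contradiction.

Let $n=-(pr)'=k-pr\omega$. We first claim that, for every real value of $\omega$,
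\begin{equation}\label{T}
T_1:=T-2n-\frac{(4k+n)^2}{12k}>0\qquad\text{and}\qquad T>0 .
\end{equation}
Since $p/(1-p)\leq3$, we have $T_1\geq\frac{31}4\omega^2+\lambda_1\omega+\lambda_0$ with
\[
\lambda_1=4x-\big(22-\tfrac{233}6p\big)r,\qquad
\lambda_0=2x^2-(13-18p)xr+\big[2(1-2p)^2-\tfrac{97}{12}q\big]r^2 .
\]
Expanding, we find
\[
31\lambda_0-\lambda_1^2\geq46x^2-(227-247p)\,xr-(422-1210p+1010p^2)\,r^2 .
\]
Both brackets are positive, so by \eqref{rb} we may replace $r$ by $4px/(5+4p^2)$. The result is $x^2/(5+4p^2)^2$ times
\begin{multline*}
1150-4540p+28p^2+15728p^3-11472p^4\\
=(5p-2)^2(284+262p-459p^2)+14+92p+4p^2-2p^3+3p^4>0 .
\end{multline*}
Hence $T_1>0$. By \eqref{rb}, $14y+8z=(22-36p)r<4x$, so $T$ is minimal at a negative $\omega$. There $n>0$, and thus $T>T_1$. This proves \eqref{T}. We now distinguish three cases at $s_2$.

\smallskip\noindent\textbf{The case $F\geq4k$}: By \eqref{S} it suffices to show $Wv\leq10\beta k$. We have $W\geq U>2(x^2-1)>x^2/4$. From $E=0$ we get $v>0$ and $(W-x^2/4)v\leq2f$. It is therefore enough that
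\[
\tfrac52x^2\leq2W+(4x+2y)\,W/\beta .
\]
Now $W/\beta\geq(1+p^2)m$, and $y\geq-p^2r\geq-p^2x$ gives $(4x+2y)(1+p^2)\geq4x$. The right side is thus at least $2U+4xm$. This exceeds $\frac52x^2$, by $x^2<1+U/2$ and \eqref{hyp}.

\smallskip
In the other two cases $F<4k$. Lemma~\ref{apriori} gives $xv-F=-\eps+\frac32m'-n>2\eps-n$. We use this to bound $\eps$ in \eqref{S}, and we use $E=0$ to eliminate $Wv^2$:
\begin{equation}\label{S2}
S>k(T-2n)+2kv(\beta+x+y)-\tfrac12xvF+\tfrac12(4k+n)F+\tfrac12F^2 .
\end{equation}
Observe that $\beta+y>0$, because $U>r^2$.

\smallskip\noindent\textbf{The case $0\leq F<4k$}: The two terms containing $v$ have a non-negative sum. The expression $-2kn+\frac12(4k+n)F$ lies between $-2kn$ and $8k^2$. Thus $S>k\min(T-2n,T)>0$.

\smallskip\noindent\textbf{The case $F<0$}: Here $E=0$ implies $F^2\leq2fv\leq8kv(\beta+x+y)$. Then \eqref{S2} gives
\[
S>k(T-2n)+\tfrac12(4k+n)F+\tfrac34F^2\geq kT_1>0. \qedhere
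\]
\end{proof}

\subsection{Global dynamics}

We first select a solution by a shooting argument.

\begin{lem}\label{shoot}
There are $p_*\in(\frac23,0.82)$ and $s_0$ such that the regular solution with $p_0=p_*$ has $v=\frac15$ and $p=\frac23$ at $s_0$, and
\begin{equation}\label{fast}
v\geq\tfrac15,\qquad -v'>2vr,\qquad \frac p{1-p}\leq2\sqrt{5v}\qquad\text{for } s\leq s_0 .
\end{equation}
\end{lem}

\begin{proof}
For $p_0\in(\frac23,0.82]$, let $s_0$ be the first time at which $v=\frac15$ or $p=\frac23$. It is finite because $U$ is bounded. By \eqref{start}, $u:=-v'-2vr$ is positive at early times. At a zero of $u$ in $(-\infty,s_0]$,
\[
u'=v\big[(1-p)^2U+\eps+4r^2\big]-f>19kv-f .
\]
Here we used $U>\frac32m^2+r^2>2r^2$ and $4+2(1-p)^2-19q=(3p-2)(7p-3)\geq0$. At such a zero, $W=1-xv+2vr+k$. Using \eqref{rb}, $4p\leq2(1+p^2)$ and $2q+2p-1\leq1$, we obtain
\[
\frac fk\leq5.4\,\frac{\max(1-xv,0)}{x-v}+4v+r-2x
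\leq5.4\,\frac{\max(1-xv,0)}{x-v}+\frac{32}9v-\frac{14}9x .
\]
For $v\geq\frac14$ this is less than $19v$, since $x\geq1$. For $\frac15\leq v\leq\frac14$ it is less than $19v$ provided $x\geq1.1$. That holds at a zero of $u$: otherwise $r\geq\frac14$ and $F=v(x-2r)\leq0.15$, so the right side of \eqref{con2} would exceed $0.63=3(1.1^2-1)$. Thus $u'>0$ at any zero, and $u>0$ up to $s_0$.

It follows that $p/((1-p)\sqrt v)$ increases. Moreover $v'<0$ and $p'<0$, so $s_0$ depends continuously on $p_0$. For $p_0=0.82$ we have $p_0/(1-p_0)>2\sqrt5$, whence $p(s_0)>\frac23$. For $p_0$ close to $\frac23$ we have $v(s_0)>\frac15$, by comparison with the solution $p_0=\frac23$. These two conditions are open and mutually exclusive, so some $p_*$ satisfies neither.
\end{proof}

We now show that this solution enters the trapping region before $v$ falls below $\frac1{20}$. The tool is the barrier $F=\Gamma(v)$ of Table~\ref{tab}.

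\begin{table}[ht]
\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|cc|cccccc}
 & $v$ & $[p_-,p_+]$ & $\Gamma$ & $x_-$ & $x_+$ & $\ell_-$ & $\mu_-$ & $\nu_-$\\ \hline
1 & $[.45,1)$ & $[2/3,.82]$ & $1-1.86h+.68h^2$ & $1+.17h$ & $1.11$ & $.169h$ & $.75$ & $1.45$\\
2 & $[.3,.45]$ & $[2/3,.75]$ & $.182-1.05h+.9h^2$ & $1.1+.15h$ & $1.135$ & $.102+.18h$ & $.83$ & $1.5$\\
3 & $[.2,.3]$ & $[2/3,.711]$ & $.0447-.76h+1.2h^2$ & $1.127+.14h$ & $1.15$ & $.132+.18h$ & $.856$ & $1.5$\\
4 & $[.1,.2]$ & $[.6,2/3]$ & $-.0193-.545h+2h^2$ & $1.134$ & $1.175$ & $.147+.16h$ & $.864$ & $1.25$\\
5 & $[.05,.1]$ & $[.56,2/3]$ & $-.0538-.175h+4.2h^2$ & $1.134$ & $1.185$ & $.158+.15h$ & $.846$ & $1.08$
\end{tabular}
\medskip
\caption{The barrier and auxiliary bounds. In each row, $h\geq0$ is the distance of $v$ from the upper end of its interval.}\label{tab}
\end{table}

\noindent\textbf{Auxiliary bounds}: Let $\ell=\sqrt k$ and $\vartheta=2p\sqrt q/(3+2p^2)$. From \eqref{rb}, maximizing over $p$ for the upper bounds, we get
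\begin{equation}\label{lb}
\vartheta\,(x-v)\leq\ell\leq0.186\,(x-v),\qquad qr\leq0.09\,(x-v),
\end{equation}
and also $\ell\leq(1-v)/4$ when $p\geq\frac23$. Define
\[
\psi=f-kv=\mu(1-F)\ell-(2x+v)\ell^2+\nu\ell^3,\qquad
\mu=\frac{4p\sqrt q}{1+p^2},\quad \nu=\mu+\frac{2p-1}{\sqrt q}.
\]
Then
\begin{equation}\label{FE}
F'=\psi-(1-F)v,\qquad E=F^2-xvF+(1-F-k)v^2-2v\psi .
\end{equation}
The functions $\vartheta$ and $\mu$ are log-concave in $p$, and $(2p-1)/\sqrt q$ increases. Evaluation at $p_\pm$ therefore shows that, in each row, $\mu\geq\mu_-$, $\nu\geq\nu_-$, $\vartheta\,(x_--v)\geq\ell_-$, and $0.02\leq k/(x-v)^2\leq0.035$.

Insert the last bounds into \eqref{con2}. Since $3(x^2-1)-c(x-v)^2$ increases with $x\geq1$ for $c\leq1$, a bound on $x$ can be verified by substitution. For $v$ and $p$ in the ranges of a given row we obtain the following.

\smallskip
(a) \emph{If $F\geq\Gamma$, then $x\leq x_+$.} Substitute $x_+$, $p_-$, and the least values of $v$ and $\Gamma$. In the five rows the right side of \eqref{con2} is at most $0.690$, $0.860$, $0.962$, $1.119$, $1.197$, each less than $3(x_+^2-1)$.

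\smallskip
(b) \emph{In rows 1--3, if $F=\Gamma$, then $x\geq x_-$.} Substitute $x_-$ and $p_+$. The right side of \eqref{con2} minus the left side is bounded below by a concave quadratic in $h$. This is at least $h(0.092-0.162h)$ in row 1, and exceeds $0.001$ at both endpoints in rows 2 and 3.

\smallskip
(c) Let $\ell_+=h/4$ in row 1 and $\ell_+=0.186(x_+-v)$ otherwise. \emph{If $x_-\leq x\leq x_+$, $F<1$, and
\begin{equation}\label{chord}
\mu_-(1-F)+3\nu_-\ell_-^2\geq(2x_++v)(\ell_-+\ell_+),
\end{equation}
then}
\[
\psi\geq\psi_-(v,F):=\mu_-(1-F)\ell_--(2x_++v)\ell_-^2+\nu_-\ell_-^3 .
\]
Indeed, \eqref{chord} ensures that the cubic $\mu_-(1-F)\ell-(2x_++v)\ell^2+\nu_-\ell^3$ has a non-negative difference quotient between $\ell_-$ and any $\ell\in(\ell_-,\ell_+]$.

\smallskip
Define $\Delta=v-0.14$ in row 4 and $\Delta=0.3v-0.0675$ in row 5. We need (c) for $F=\Gamma$ in rows 1--3, for $F\leq\Delta$ in rows 4 and 5, and for $F\leq0.1$ at $h=0$ in row 4. In these cases \eqref{chord} holds, with a margin of at least $0.045h$ in row 1 and $0.02$ elsewhere.

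\smallskip\noindent\textbf{The barrier}: At a point with $F=\Gamma(v)$ where (c) applies, \eqref{FE} gives
\[
(F-\Gamma)'\geq\Pi:=\psi_-(v,\Gamma)-(1-\Gamma)v+(xv-\Gamma)\,\frac{d\Gamma}{dv}.
\]
In rows 1--4 we have $d\Gamma/dv>0$, so we may put $x=x_-$. In row 5 we consider both $x_-$ and $x_+$. Expanding and rounding each coefficient down, we find
\[
10^3\,\Pi\geq
\begin{cases}
h\,(55.8-299h+425h^2)&\text{row 1},\\
3.09-69.5h+365h^2+896h^3&\text{row 2},\\
2.48-82.9h+845h^2+1872h^3&\text{row 3},\\
8.59-271h+2028h^2+5754h^3&\text{row 4},\\
7.33-459h+7379h^2+30573h^3&\text{row 5, } x=x_-,\\
8.23-511h+7808h^2+30573h^3&\text{row 5, } x=x_+ .
\end{cases}
\]
The quadratic in row 1 has negative discriminant. So do the quadratics obtained from the other lines by using $h^3\geq h^2/10-h/400$. Hence $\Pi>0$, and $F$ cannot reach $\Gamma$ from above. At the transition from one row to the next, $\Gamma$ does not jump upward.

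\smallskip\noindent\textbf{The interval $s\leq s_0$}: By \eqref{fast}, $v$ decreases and $p$ lies in the ranges of rows 1--3. By \eqref{start}, $(1-F)/(1-v)$ tends to $12(1+p_*^2)/(7+6p_*^2)<1.86$, so $F>\Gamma$ at early times. Thus $F>\Gamma$ up to $s_0$.

At $s_0$ we have $x\leq1.15$ by (a). Then $F<v(x-2r)<0.1$ by \eqref{fast} and \eqref{rb}, so $U>0.62$, and \eqref{con2} gives $x\geq1.134$. Also $m\geq(x-v)/(\frac32+\frac65p^2)>0.459$. Consequently the last three conditions of \eqref{hyp} hold at $s_0$. They persist, together with $x\geq1.134$, as long as $v>0$.

\smallskip\noindent\textbf{Entry into the trapping region}: Assume, for a contradiction, that $E\geq0$ from $s_0$ on for as long as $v\geq\frac1{20}$. When $x$ and $p$ satisfy the bounds of rows 4 and 5, statement (c) and \eqref{FE} give
\begin{align*}
v=0.2,\ \ 0.06\leq F\leq0.1:&\quad E\leq F^2-0.215F+0.0088,\\
F=\Delta\text{ in row 4}:&\quad E\leq0.0198-0.3252v+1.3244v^2-v^3,\\
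F=\Delta\text{ in row 5}:&\quad E\leq0.00456-0.1409v+0.958v^2-0.3v^3 .
\end{align*}
In the last two lines we used $\psi_-\geq0.102-0.17v$, $k\geq0.0216$ and $\psi_-\geq0.0902-0.09v$, $k\geq0.0249$, respectively. Each right side is convex and negative at both ends of its interval, hence negative throughout.

So $\Gamma<F<\Delta$ at $s_0$. Since $\Delta$ jumps upward between the two rows, these inequalities persist while $p\geq p_-$. But $F<\Delta$ implies $-v'>0.1534$ in row 4 and $-v'>0.834v+0.0675$ in row 5. By \eqref{lb}, the decrease of $p$ in the two rows is at most
\[
\frac{0.09\cdot1.075\cdot0.1}{0.1534}<0.064
\qquad\text{and}\qquad
\int_{0.05}^{0.1}\frac{0.09\cdot1.135\,dv}{0.834v+0.0675}<0.04 .
\]
Thus $p$ never reaches $p_-$, and the solution arrives at $v=\frac1{20}$ in finite time with $\Gamma\leq F\leq\Delta$. This is impossible, because there $\Gamma=-0.05205>-0.0525=\Delta$.

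\smallskip
The solution with $p_0=p_*$ therefore satisfies the hypotheses of Proposition~\ref{trap} at some time $s_1$. These hypotheses are open in $p_0$. Together with Lemma~\ref{apriori}, this establishes the following result.

\begin{thm}[Global dynamics]\label{global}
There is a non-empty open interval $I\subset(\frac23,0.82)$ such that every regular solution with $p_0\in I$ satisfies $\ddot a>0$ for all $t\in(0,\infty)$.
\end{thm}

\begin{remark}
These models are pairwise non-homothetic. By \eqref{con}, \eqref{eps} and \eqref{start}, the scale invariant quantity $\big(\frac12(x^2-1)-\eps\big)/(x-1)^2$ tends to $\frac94(\frac32+p_0^2)$ as $t\to0$.
\end{remark}

\subsection{Asymptotics of the scale factor}

\begin{prop}[Late time behavior]\label{late}
For $p_0\in I$, as $t\to\infty$,
\[
\dot a\nearrow\sqrt{3/2},\qquad m,\zeta\to\sqrt{2/3},\qquad r\to0,\qquad
\frac{a\ddot a}{\dot a^2}\sim\frac3{16\,(\ln a)^3}.
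\]
\end{prop}

\begin{proof}
The bounded increasing functions $x,U,m$ converge. From $p'\leq-qpm$ we get $p\to0$, and then $r\to0$. Hence $v$ and $F$ converge. Their limits vanish, by $U'=Uv$ and \eqref{osc}. Thus $U\to1$, $x\to x_\infty=\sqrt{3/2}$, and $m,\zeta\to1/x_\infty$.

Equation \eqref{R} gives $R\to1$. Therefore $(1/p)'\to1/x_\infty$, so $k\sim x_\infty s^{-3}$. Also $\omega\to0$, so $k'/k\to0$ and $f/k\to2x_\infty$. By \eqref{eps} and \eqref{osc}, $X=(v,F,\eps)/k$ solves a linear system whose coefficients converge to those of
\[
X_1'=X_2-x_\infty X_1,\qquad X_2'=2x_\infty-X_1,\qquad X_3'=\tfrac12X_1-2x_\infty X_3 .
\]
This system is exponentially stable, so $X$ tends to its equilibrium, where $X_3=\frac12$. The claim follows from $a\ddot a=2\eps$ and $2\ln a\sim x_\infty s$.
\end{proof}

\section{Accelerating cosmologies from compactification}\label{compact}

\begin{thm}[Eternal acceleration]\label{main}
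Up to a constant rescaling, each of the eternally accelerating models of Theorem~\ref{global} is the reduction to the Einstein frame of
\begin{enumerate}
\item a $9$-dimensional vacuum spacetime whose internal space is a $T^4$-bundle over the circle, and
\item a solution of type IIB supergravity whose internal space is a flat torus $T^6$, with three-form fluxes, constant dilaton and no sources.
\end{enumerate}
\end{thm}

\begin{proof}
Consider a metric $G=\alpha^2(-\frac14ds^2+g)+G_{\rm int}(s)$, where $G_{\rm int}$ is diagonal in a fixed coframe and has volume density $\Omega(s)$. The Einstein frame metric is $-dt^2+a^2g$ with $a^2=\alpha^2\Omega$ and $ds=2\,dt/a$. Suppose $(\ln a^2)'=x$. For a spatial unit frame vector $Z$ with scale factor $c$,
\begin{equation}\label{ric}
\Ric_G(Z,Z)=\frac2{\alpha^2}\big[(\ln c^2)''+x(\ln c^2)'\big]+\Ric_{\rm slice}(Z,Z).
\end{equation}
The off-diagonal spatial components are those of the slice. For a regular solution, $(1-p)U$ and $pU$ have logarithmic derivatives $\zeta-m$ and $\zeta-m-r$.

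\smallskip\noindent\textbf{The vacuum case}: Let $\lambda=\ln\frac{3+\sqrt5}2$ and
\[
N=\begin{pmatrix}\lambda&1\\0&\lambda\end{pmatrix}\oplus\begin{pmatrix}-\lambda&1\\0&-\lambda\end{pmatrix}.
\]
The matrix $e^N$ is conjugate to
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\otimes\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\in SL(4,\mathbb Z)$.
Hence $\mathbb R^4\rtimes_N\mathbb R$ has a compact quotient, a $T^4$-bundle over the circle. It carries a coframe with $d\theta^0=0$ and $d\theta^i=-N^i{}_j\,\theta^0\wedge\theta^j$. Take
\[
G_{\rm int}=b_0^2(\theta^0)^2+b_1^2\big[(\theta^1)^2+(\theta^3)^2\big]+b_2^2\big[(\theta^2)^2+(\theta^4)^2\big].
\]
Let $\hat N$ be the structure matrix in the orthonormal frame. It is trace free, so the internal Ricci tensor is block diagonal, with blocks $-\frac14\tr[(\hat N+\hat N^T)^2]$ and $\frac12[\hat N,\hat N^T]$. Explicitly, it is
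\[
\alpha^{-2}\operatorname{diag}\big(-2(A+B),\,B,\,-B,\,B,\,-B\big),\qquad
A=\frac{2\lambda^2\alpha^2}{b_0^2},\quad B=\frac{\alpha^2b_1^2}{2b_0^2b_2^2}.
\]
Define the scale factors by
\[
(\ln\alpha^2)'=\zeta,\qquad(\ln b_0^2)'=m,\qquad(\ln b_2^2)'=-(\ln b_1^2)'=r/2 .
\]
Then $(\ln a^2)'=x$, and the integration constants can be chosen so that $A=(1-p)U$ and $B=pU$. By \eqref{sys}, \eqref{zeta} and \eqref{ric}, all spatial components of $\Ric_G$ vanish. The momentum constraint reduces to $\tr(KN)=0$, where $K$ is the second fundamental form of the slices in the directions of the fiber. It holds because $K$ is diagonal and agrees on the two Jordan blocks.

\smallskip\noindent\textbf{The type IIB case}: Take a constant dilaton $\phi$ and vanishing axion and five-form. Put $Y_1=e^{\phi/2}F_3$ and $Y_2=e^{-\phi/2}H_3$. The field equations \cite{Sch} then reduce to
\begin{gather}
dY_j=d{*}Y_j=0,\qquad|Y_1|=|Y_2|,\qquad\langle Y_1,Y_2\rangle=0,\qquad Y_1\wedge Y_2=0,\label{forms}\\
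(\Ric_G)_{MN}=\tfrac14\sum_{Y=Y_1,Y_2}\big(Y_{MPQ}Y_N{}^{PQ}-\tfrac1{12}G_{MN}Y_{PQR}Y^{PQR}\big).\label{IIB}
\end{gather}
On $T^6$ with coordinates $w^i$, give the pairs $(w^1,w^2)$, $(w^3,w^4)$, $(w^5,w^6)$ the scale factors $b_1,b_2,b_3$. With a constant $c_0\neq0$, set
\[
Y_1=c_0\,(dw^{135}+dw^{146}+dw^{234}),\qquad Y_2=c_0\,(dw^{236}+dw^{245}+dw^{134}).
\]
These forms are closed and coclosed, and they have equal norms. The six index triples are distinct and no two are disjoint, so \eqref{forms} holds. Two triples in the same $Y_j$ share exactly one index, so the right side of \eqref{IIB} is diagonal. Put
\[
A=\frac{c_0^2\alpha^2}{b_1^2b_2^2b_3^2},\qquad B=\frac{c_0^2\alpha^2}{2b_1^2b_2^4}.
\]
Along $g$ and along the three pairs, the orthonormal components of the right side of \eqref{IIB} are $2/\alpha^2$ times
\[
-\tfrac14(A+B),\qquad\tfrac14(A+B),\qquad\tfrac14(A+B)+\tfrac12B,\qquad\tfrac14(A+B)-\tfrac12B .
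\]
Define
\begin{equation}\label{radii}
(\ln\alpha^2)'=\zeta-\frac m4,\quad(\ln b_1^2)'=\frac m4,\quad(\ln b_2^2)'=\frac m4+\frac r2,\quad(\ln b_3^2)'=\frac m4-\frac r2 .
\end{equation}
Again $(\ln a^2)'=x$, and we can arrange $A=(1-p)U$ and $B=pU$. The spatial components of \eqref{IIB} follow from \eqref{ric}. The mixed components vanish on both sides.

\smallskip
In both cases only the time-time equation remains. Let $\varrho$ be the difference of its two sides in an orthonormal frame. The matter equations hold, so the contracted Bianchi identity shows that $(\alpha^3\Omega)^2\varrho$ is constant. As $s\to-\infty$, we have $\alpha\to0$, the $b_j$ have positive limits, and $\varrho=O(\alpha^{-2})$. Hence $\varrho=0$.
\end{proof}

\begin{remark}
The type IIB solutions are compatible with flux quantization. One may place $n_F$ units of $F_3$ and one unit of $H_3$ on each of the respective cycles, which gives the string coupling $e^\phi=1/n_F$. By \eqref{radii} and Proposition~\ref{late}, the radii are bounded away from zero. The rescaling $b_j\mapsto Lb_j$, $\alpha\mapsto L^3\alpha$ makes them uniformly large at fixed flux.

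The Kaluza--Klein scale in the Einstein frame is $M=\alpha/(a\max_jb_j)$. Proposition~\ref{late} gives
\[
\frac{\dot a/a}{M}=a^{-1/3+o(1)}\qquad(t\to\infty),
\]
so the scales separate. Moreover $\sqrt V/M=\sqrt U\max_jb_j/\alpha$ is bounded for all times, and it scales as $L^{-2}$.
\end{remark}

\section{Concluding remarks}

Eternal acceleration requires neither $D\geq10$, nor internal curvature, nor a potential with $|\nabla V|^2/V^2\leq8/3$. In the models constructed here, the deceleration parameter tends to zero like $(\ln a)^{-3}$, whereas in \cite{AH} it decays like a power of $a$. Multiplying the vacuum solutions by a flat two-torus embeds them in eleven-dimensional supergravity.

Eternal acceleration holds on an open set of regular solutions, but regularity at $a=0$ is itself a non-generic condition. We have not studied inhomogeneous perturbations. Since $\dot a$ is bounded, the models have no future event horizon, in agreement with \cite{ATW,T}.

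We do not claim that $D=9$ is optimal. Three-torus bundles over the circle are natural candidates for $D=8$. They lead to a different potential, to which the estimates above do not apply.

\begin{thebibliography}{99}
\bibitem{AH} L.~Andersson and J.M.~Heinzle, \emph{Eternal acceleration from M-theory}, Adv. Theor. Math. Phys. \textbf{11} (2007) 371--398, hep-th/0602102.
\bibitem{ACV} D.~Andriot, N.~Cribiori and T.~Van Riet, \emph{Scale separation, rolling solutions and entropy bounds}, arXiv:2504.08634.
\bibitem{ATW} D.~Andriot, D.~Tsimpis and T.~Wrase, \emph{Accelerated expansion of an open universe, and string theory realizations}, arXiv:2309.03938.
\bibitem{BCGNR} E.~Bergshoeff, A.~Collinucci, U.~Gran, M.~Nielsen and D.~Roest, \emph{Transient quintessence from group manifold reductions or how all roads lead to Rome}, hep-th/0312102.
\bibitem{CHNOW} C.-M.~Chen, P.-M.~Ho, I.P.~Neupane, N.~Ohta and J.E.~Wang, \emph{Hyperbolic space cosmologies}, JHEP \textbf{10} (2003) 058; addendum, hep-th/0609043.
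\bibitem{G} G.W.~Gibbons, \emph{Aspects of supergravity theories}, in: Supersymmetry, Supergravity and Related Topics, World Scientific, 1985.
\bibitem{JMS} L.~J\"arv, T.~Mohaupt and F.~Saueressig, \emph{Phase space analysis of quintessence cosmologies with a double exponential potential}, hep-th/0403063.
\bibitem{MN} J.~Maldacena and C.~Nu\~nez, \emph{Supergravity description of field theories on curved manifolds and a no go theorem}, Int. J. Mod. Phys. A \textbf{16} (2001) 822.
\bibitem{MT1} P.~Marconnet and D.~Tsimpis, \emph{Universal accelerating cosmologies from 10d supergravity}, JHEP \textbf{01} (2023) 033, arXiv:2210.10813.
\bibitem{MT2} P.~Marconnet and D.~Tsimpis, \emph{Universal cosmologies}, JHEP \textbf{08} (2025) 089, arXiv:2505.03449.
\bibitem{NW} I.P.~Neupane and D.L.~Wiltshire, \emph{Cosmic acceleration from M theory on twisted spaces}, hep-th/0504135.
\bibitem{SS} J.~Scherk and J.H.~Schwarz, \emph{How to get masses from extra dimensions}, Nucl. Phys. B \textbf{153} (1979) 61.
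\bibitem{Sch} J.H.~Schwarz, \emph{Covariant field equations of chiral $N=2$ $D=10$ supergravity}, Nucl. Phys. B \textbf{226} (1983) 269.
\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\bibitem{T} F.~Tonioni, \emph{No cosmic horizons from a strengthened higher-dimensional strong energy condition}, arXiv:2610.22506.
\bibitem{TW} P.K.~Townsend and M.N.R.~Wohlfarth, \emph{Accelerating cosmologies from compactification}, Phys. Rev. Lett. \textbf{91} (2003) 061302.
\end{thebibliography}

\end{document}
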